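# Sharp functional central limit theorems for matrix-valued Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear eigenvalue statistics of real symmetric and complex Hermitian matrices whose entries are independent copies of a Gaussian process $X$. If $X$ is Hölder continuous in $L^2$, the functional central limit theorem holds for all test functions in $H^s_{\rm loc}$ with $s>1/2$, and it can fail at $s=1/2$. We determine exactly which test functions satisfy it for every continuous $X$. For $C^{2,\alpha}$ test functions, joint laws at several times converge in total variation at the optimal rate $1/n$.

## 1. Introduction

### Setting

Let $X=(X_t)_{t\ge0}$ be a centered real Gaussian process with continuous paths. Put $\sigma_t=\|X_t\|_2$ and $d(t,u)=\|X_t-X_u\|_2$. Let $\rho_{t,u}$ be the correlation of $X_t$ and $X_u$, taken to be $0$ if $\sigma_t\sigma_u=0$.

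From independent copies $X_{ij},X'_{ij}$ ($1\le i\le j$) of $X$, form self-adjoint $n\times n$ matrices $Y(t)$ as follows.

- GOE, $\beta=1$: $Y_{ii}=\sqrt{2/n}\,X_{ii}$ and $Y_{ij}=X_{ij}/\sqrt n$ for $i<j$.
- GUE, $\beta=2$: $Y_{ii}=X_{ii}/\sqrt n$ and $Y_{ij}=(X_{ij}+\mathrm iX'_{ij})/\sqrt{2n}$ for $i<j$.

A *test function* is a continuous $f:\mathbb R\to\mathbb R$ of polynomial growth. Set
$$Z_f(t)=\operatorname{Tr}f(Y(t))-\mathbb E\operatorname{Tr}f(Y(t)),\qquad a_k(f,\sigma)=\frac2\pi\int_0^\pi f(2\sigma\cos\theta)\cos k\theta\,d\theta .$$
The limit is the centered Gaussian family $\Lambda$, independent of the entries, with
$$\mathbb E\,\Lambda_f(t)\Lambda_g(u)=\frac1{2\beta}\sum_{k\ge1}k\,\rho_{t,u}^k\,a_k(f,\sigma_t)\,a_k(g,\sigma_u).\tag{1}$$
We say that **$(X,f)$ satisfies the FCLT** if the variances in (1) are finite, $\Lambda_f$ has a continuous version, and $Z_f\to\Lambda_f$ stably in $C[0,\infty)$ as $n\to\infty$.

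### Previous results

Diaz, Jaramillo and Pardo [DJP] proved the FCLT for $\beta=1$ and $f\in C^4$ with $f^{(4)}$ of polynomial growth. They assume two conditions on $R(t,u)=\mathbb EX_tX_u$:

- (H1) $R(\cdot,u)$ is absolutely continuous, and $\sup_{u\le T}\int_0^T|\partial_tR(t,u)|^\alpha dt<\infty$ for some $\alpha>1$ and all $T$.
- (H2) $\sigma_t^2$ is $C^1$ on $(0,\infty)$, with derivative $O(t^{\varepsilon-1})$ at zero.

They also give a total variation bound $O(n^{-1/2})$ for one statistic at one time, and they leave the GUE case open. This is the best functional theorem for general covariances that I know of. Their printed covariance omits a factor proportional to $R(t,u)$, as the case $f(x)=g(x)=x$ shows.

More is known at a single time.

- Sosoe and Wong [SW] proved the CLT for Wigner matrices and $f\in H^{1+\varepsilon}$.
- Landon and Sosoe [LS] proved a variance bound and the CLT for $f\in H^{1/2+\varepsilon}$ supported in the bulk, for smooth Wigner matrices including the GOE. The preprint [Z] treats the bulk problem for Gaussian $\beta$-ensembles.
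- For the GUE, Kopel [K] proved the CLT under finiteness of the limiting variance.
- For one-cut $\beta$-ensembles, Angst, Herry, Malicet and Poly [AHMP] obtained the rate $1/n$ for $f\in C^{14}$ and $n^{-1+\varepsilon}$ for $f\in C^6$. Their bounds are in total variation for one statistic and in Wasserstein distance for several.

### New results

All statements hold for $\beta=1,2$. In Theorems 1 and 2, convergence is joint for any finite family of admissible test functions.

**Theorem 1.** Suppose that on each compact interval $d(t,u)\le C|t-u|^\gamma$ for some $C,\gamma>0$. Then $(X,f)$ satisfies the FCLT for every test function $f\in H^s_{\rm loc}$, $s>1/2$. For the stationary Ornstein–Uhlenbeck process, the FCLT fails for some bounded test function in $H^{1/2}_{\rm loc}$.

Condition (H1) alone implies the hypothesis, since
$$d(t,u)^2=\int_u^t\big(\partial_vR(v,t)-\partial_vR(v,u)\big)dv\le C|t-u|^{1-1/\alpha}.$$

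**Theorem 2.** For a test function $f$, the following are equivalent.

1. $(X,f)$ satisfies the FCLT for every continuous centered Gaussian process $X$.
2. $f\in H^1_{\rm loc}$ and $\displaystyle\sup_{0<r\le1}\frac1r\int_{-r}^rf'(x)^2dx<\infty$.

Moreover, let $f\in H^1_{\rm loc}$, let $S$ be a bounded set of times, and suppose $\sigma_t\ge a\ge0$ on $S$. Then, for all $n$ and with an absolute constant $C$,
$$\mathbb E\sup_{t\in S}|Z_f(t)|\le C\|f\|_{(a)}\,\mathbb E\sup_{t\in S}|X_t|,\qquad \|f\|_{(a)}^2:=\sup_{r>a}\frac1r\int_{-r}^rf'^2.\tag{2}$$

In particular, locally Lipschitz test functions need no assumption on $X$ beyond continuity. Continuity is necessary, because for $f(x)=x$ the process $Z_f$ has the law of $\sqrt{2/\beta}\,X$.

**Theorem 3.** Let $f_1,\dots,f_\ell$ be test functions in $C^{2,\alpha}_{\rm loc}$, $0<\alpha\le1$, and let $t_1,\dots,t_\ell\ge0$. If $(\Lambda_{f_i}(t_i))_{i\le\ell}$ is nondegenerate, then
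$$d_{TV}\big((Z_{f_i}(t_i))_{i\le\ell},\,(\Lambda_{f_i}(t_i))_{i\le\ell}\big)\le C/n.$$
The order $1/n$ is attained by $f(x)=x^2$.

For the Gaussian ensembles, this lowers the $C^{14}$ assumption of [AHMP] to $C^{2,\alpha}$. It also extends the total variation bound to several functions and several times.

Let $A$ be a standard GOE or GUE matrix, with the law of $Y(t)$ when $\sigma_t=1$. Write
$$\mathcal N(f)=\operatorname{Tr}f(A)-\mathbb E\operatorname{Tr}f(A),\qquad [f]_s^2=\iint\frac{|f(x)-f(y)|^2}{|x-y|^{1+2s}}\,dx\,dy.$$
Theorems 1 and 2 rest on the following bound. For the Gaussian ensembles, it extends the variance bound of [LS] to all moments and across the spectral edges.

**Theorem 4.** For $1/2<s<1$, $p<\infty$ and bounded continuous $f$,
$$\sup_n\|\mathcal N(f)\|_p\le C_{p,s}\big(\|f\|_\infty+[f]_s\big).$$

## 2. Tools

Write $\operatorname{tr}=n^{-1}\operatorname{Tr}$. Let $\lambda_1<\dots<\lambda_n$ be the eigenvalues of $A$, and let $N(J)$ count those in $J$. The semicircle density on $[-2,2]$ is $p_{sc}$. Its Stieltjes transform $m(z)=\int p_{sc}(x)(x-z)^{-1}dx$ satisfies $m^2+zm+1=0$. The subgaussian norm is denoted $\|\cdot\|_{\psi_2}$.

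We use the following published results.

**Local law** ([BMP], Theorem 1.1 and Remarks 1.2–1.3). There is $\eta_0\in(0,1]$ such that, on $\mathcal D=\{|\operatorname{Re}z|\le2+\eta_0,\ 0<|\operatorname{Im}z|\le\eta_0\}$,
$$\|\operatorname{tr}(A-z)^{-1}-m(z)\|_p\le\frac{C_p}{n|\operatorname{Im}z|}.\tag{3}$$

**Rigidity** [BEY]. Let $\gamma_j$ be the $j/n$-quantile of $p_{sc}$, and put $\hat\jmath=\max(1,\min(j,n+1-j))$. For all $\varepsilon,D>0$, with probability $1-O(n^{-D})$,
$$|\lambda_j-\gamma_j|\le n^{\varepsilon-2/3}\hat\jmath^{-1/3}\quad\text{for all }j.$$

**Wegner estimate** [APSSS]. $\mathbb EN(J)\le C_0n|J|$ for every interval $J$.

**Convexity** [BE, AS]. Let $\nu\propto e^{-U}$ be a probability measure on an open convex set. Suppose $\operatorname{Hess}U\ge Q$ for a fixed positive definite form $Q$, with dual norm $|\cdot|_{Q^*}$. For Lipschitz $F$ and $p\ge2$,
$$\|F-\nu(F)\|_{L^p(\nu)}\le C_p\big\||\nabla F|_{Q^*}\big\|_{L^p(\nu)}.\tag{4}$$

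**Talagrand's comparison theorem** ([LT], Chapters 11–12). Suppose a centered process $U$ satisfies $\|U_t-U_u\|_{\psi_2}\le d(t,u)$. On any finite index set,
$$\mathbb E\sup_{t,u}|U_t-U_u|\le C\,\mathbb E\sup_{t,u}|X_t-X_u|.$$
If $U$ and $X$ are continuous on $[0,T]$, then also
$$\mathbb E\sup_{d(t,u)\le\delta}|U_t-U_u|\le\omega(\delta),$$
where $\omega$ depends only on $X,T$ and $\omega(0+)=0$.

### Localization

For $\varepsilon>0$ we have $\mathbb P(\|A\|>2+\varepsilon)\le Ce^{-cn}$. For a unit vector $v$, the process $v^*Yv$ has the law of $\sqrt{2/(\beta n)}\,X$. Fernique's theorem and a $1/4$-net of the sphere therefore give
$$\mathbb P\Big(\sup_{t\le T}\|Y(t)\|>x\Big)\le C\,81^ne^{-cnx^2}.$$
Hence $Z_f$ has continuous paths. Also, $\mathbb E\sup_{t\le T}|Z_f-Z_{\chi f}|\to0$ if the smooth cutoff $\chi$ equals one on a large enough interval. In proving the FCLT on $[0,T]$, we may thus assume that $f$ has compact support.

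At a single time with $\sigma_t>0$, it suffices that $\chi=1$ near $[-2\sigma_t,2\sigma_t]$. Outside an event of probability $O(e^{-cn})$, the difference $Z_f(t)-Z_{\chi f}(t)$ is then a deterministic number of size $O(e^{-cn})$.

### Subgaussian increments

The matrix $A$ is a standard Gaussian vector for the Euclidean norm $|H|^2=\frac{\beta n}2\operatorname{Tr}H^2$. Gradients and Lipschitz constants of functions of matrices refer to this norm.

The gradient of $\operatorname{Tr}f(H)$ is $\frac2{\beta n}f'(H)$. Since $\|f'(H)-f'(H')\|_{HS}\le\|f''\|_\infty\|H-H'\|_{HS}$, we have
$$|\nabla\operatorname{Tr}f|\le\sqrt2\|f'\|_\infty,\qquad \operatorname{Lip}(\nabla\operatorname{Tr}f)\le 2\|f''\|_\infty/n.\tag{5}$$
When $\sigma_t>0$, put $A_t=Y(t)/\sigma_t$.

**Lemma 5.** Let $(\varphi_\sigma)_{\sigma\ge0}$ be functions of a matrix, with $\varphi_0$ constant and $\operatorname{Lip}(\varphi_\sigma-\varphi_{\sigma'})\le L|\sigma-\sigma'|$. Put $U_t=\varphi_{\sigma_t}(A_t)-\mathbb E\varphi_{\sigma_t}(A)$, and $U_t=0$ if $\sigma_t=0$. Then $\|U_t-U_u\|_{\psi_2}\le CL\,d(t,u)$.

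In particular, for $f\in C_c^2$,
$$\|Z_f(t)-Z_f(u)\|_{\psi_2}\le C\|f'+xf''\|_\infty\,d(t,u).\tag{6}$$

*Proof.* Assume $\sigma_u\le\sigma_t$. If $\sigma_u=0$, the claim is Gaussian concentration. Otherwise write $\rho_{t,u}=\cos\theta$ with $\theta\in[0,\pi]$. Then
$$d(t,u)^2\ge(\sigma_t-\sigma_u)^2+(2\sigma_u\theta/\pi)^2.$$
By concentration, the centered version of $(\varphi_{\sigma_t}-\varphi_{\sigma_u})(A_t)$ has $\psi_2$ norm at most $CL(\sigma_t-\sigma_u)$.

For the remaining term we use the Maurey–Pisier rotation. Let $A'$ be an independent copy of $A$, and put $B_v=A\cos v+A'\sin v$. Then $(B_0,B_\theta)$ has the law of $(A_u,A_t)$, and $\dot B_v$ is a standard Gaussian independent of $B_v$. After smoothing $\varphi_{\sigma_u}$, integrate $\langle\nabla\varphi_{\sigma_u}(B_v),\dot B_v\rangle$ over $[0,\theta]$. This gives
$$\|\varphi_{\sigma_u}(A_t)-\varphi_{\sigma_u}(A_u)\|_{\psi_2}\le CL\sigma_u\theta.$$
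For (6), take $\varphi_\sigma(H)=\operatorname{Tr}f(\sigma H)$ and use (5). ∎

## 3. Smooth test functions

### The covariance

Put $J_*=[-2-\eta_0/4,\,2+\eta_0/4]$.

**Lemma 6.** Let $B=\rho A+\sqrt{1-\rho^2}A'$ with $|\rho|\le1$. For $f_1,f_2\in C^{2,\alpha}$ supported in $J_*$,
$$\Big|\operatorname{Cov}(\operatorname{Tr}f_1(A),\operatorname{Tr}f_2(B))-\frac1{2\beta}\sum_{k\ge1}k\rho^ka_k(f_1,1)a_k(f_2,1)\Big|\le\frac{C_\alpha}n\|f_1\|_{C^{2,\alpha}}\|f_2\|_{C^{2,\alpha}}.$$

*Proof.* For $z,w\in\mathcal D$ set
$$G=(A-z)^{-1},\quad H=(B-w)^{-1},\quad g=\operatorname{tr}G,\quad h=\operatorname{tr}H,\quad T=\operatorname{tr}GH.$$
Also write $m=m(z)$, $m_*=m(w)$, $\eta=|\operatorname{Im}z|$, $\zeta=|\operatorname{Im}w|$ and $b=2/\beta-1$. For deterministic $M$ we have $\mathbb E[AMA]=(\operatorname{tr}M)I+\frac bnM^{\mathsf T}$.

*Step 1: two resolvents.* Gaussian integration by parts in $\mathbb E\operatorname{tr}AGH$ gives
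$$\mathbb Eh+\mathbb E[(z+g+\rho h)T]=-\frac bn\mathbb E[\operatorname{tr}G^2H+\rho\operatorname{tr}GH^2].$$
Suppose $\eta,\zeta\ge1/n$. Each of $|T|$, $\eta|\operatorname{tr}G^2H|$ and $\zeta|\operatorname{tr}GH^2|$ is at most $(\operatorname{tr}GG^*\operatorname{tr}HH^*)^{1/2}$. Since $\operatorname{tr}GG^*=|\operatorname{Im}g|/\eta$, this bound has $L^2$ norm $O((\eta\zeta)^{-1/2})$ by (3).

Using (3) again, together with $z+m=-1/m$, we obtain
$$(1-\rho mm_*)\,\mathbb ET=mm_*+O\big(n^{-1}(\eta+\zeta)(\eta\zeta)^{-3/2}\big).$$
The identity $\eta=|\operatorname{Im}m|(|m|^{-2}-1)$ gives $|m|\le1-c\eta$. Thus $|1-\rho mm_*|\ge c(\eta+\zeta)$.

Let $\mathcal D'$ be defined like $\mathcal D$, with $\eta_0/2$ in place of $\eta_0$. Divide by $1-\rho mm_*$ and apply Cauchy's estimate in $w$. For $z,w\in\mathcal D'$ with $\eta,\zeta\ge2/n$, this yields
$$\mathbb E\operatorname{tr}GH^2=\frac{mm_*'}{(1-\rho mm_*)^2}+O(n^{-1}\eta^{-3/2}\zeta^{-5/2}).\tag{7}$$

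*Step 2: covariance of the traces.* Put $F=n(h-\mathbb Eh)$. Integration by parts in $\mathbb E[F\operatorname{tr}AG]$, together with $\mathbb EF=0$, gives
$$(z+2m)\,n\mathbb E[Fg]=-\frac{2\rho}\beta\mathbb E\operatorname{tr}GH^2-n\mathbb E[F(g-m)^2]-b\,\mathbb E[F(g'-m')].$$
The last two terms are $O(n^{-1}\eta^{-2}\zeta^{-1})$, by (3) and Cauchy's estimate.

We have $m'=-m/(z+2m)$ and $|z+2m|^{-1}\le\varpi(z):=|(\operatorname{Re}z)^2-4|^{-1/2}$. So for $2/n\le\eta\le\zeta$, (7) gives
$$\Big|\operatorname{Cov}(\operatorname{Tr}G,\operatorname{Tr}H)-\frac{2\rho}\beta\frac{m'm_*'}{(1-\rho mm_*)^2}\Big|\le\frac{C(\varpi(z)+\varpi(w))}{n\eta^2\zeta^2},\tag{8}$$
where the covariance is bilinear.

The Poisson kernel expansion shows that $x\mapsto(x-z)^{-1}$ has coefficients $a_k(z)=-2m'(-m)^{k-1}$ at $\sigma=1$. The main term in (8) therefore equals $\frac1{2\beta}\sum_k k\rho^ka_k(z)a_k(w)$. By the Schwarz–Pick lemma,
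$$\sum_k k|a_k(z)|^2=\frac{4|m'|^2}{(1-|m|^2)^2}\le\eta^{-2}.$$
Together with (3), this shows that both terms on the left of (8) are always $O(1/(\eta\zeta))$. Hence (8) also holds when $\eta<2/n$. By symmetry it holds for all $z,w\in\mathcal D'$.

*Step 3: integration.* Choose a complex $\phi\in C_c^\infty(\mathbb R)$ with $\int v^j\phi(v)dv=\mathrm i^j$ for $j=0,1,2$. With a narrow cutoff $\chi$ equal to one near zero, set
$$\tilde f(x+\mathrm iy)=\chi(y)\int f(x+yv)\phi(v)\,dv.$$
For $f=f_1,f_2$ this extension is supported in $\overline{\mathcal D'}$. Taylor's formula gives $|\bar\partial\tilde f|\le C\|f\|_{C^{2,\alpha}}|y|^{1+\alpha}$.

The Helffer–Sjöstrand formula reads $f(x)=\pi^{-1}\int\bar\partial\tilde f(z)(x-z)^{-1}d^2z$. Apply it to both functions and integrate (8). The error is integrable because $\varpi$ and $\eta^{\alpha-1}$ are. ∎

### A Stein kernel

We use the covariance representation of Chatterjee [C] and Nourdin–Peccati [NP]. Let $f_i\in C_c^{2,\alpha}$ and $F_i=Z_{f_i}(t_i)$. The matrices $Y(t_i)$ are linear functions, of norms $\sigma_{t_i}$, of one standard Gaussian vector $\xi$. With an independent copy $\xi'$, define
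$$u_i=\int_0^1\mathbb E'\nabla F_i\big(r\xi+\sqrt{1-r^2}\,\xi'\big)\,dr,\qquad\tau_{ij}=\langle u_i,\nabla F_j\rangle.$$
For every Lipschitz $\Phi(\xi)$,
$$\mathbb E[F_i\Phi]=\mathbb E\langle u_i,\nabla\Phi\rangle.\tag{9}$$
In particular, $\mathbb E\tau=\operatorname{Cov}F$.

By (5), $u_i$ and $\nabla F_i$ are bounded uniformly in $n$, and $\tau$ is $C/n$-Lipschitz. Let $\Sigma$ be the covariance matrix given by (1). Gaussian concentration, localization and Lemma 6 give
$$\|\tau-\Sigma\|_{L^2}\le C/n.\tag{10}$$

For $F=\mathcal N(f)$, (9) gives $\mathbb EF^{2q}=(2q-1)\mathbb E[F^{2q-2}\tau]$ for integers $q\ge1$. Thus $\|F\|_{2q}^2\le(2q-1)\|\tau\|_q$. Here $\operatorname{Lip}\tau\le C\|f'\|_\infty\|f''\|_\infty/n$. For $f\in C^3$ supported in $J_*$, it follows that
$$\|\mathcal N(f)\|_p^2\le C_p\Big(\sum_kk\,a_k(f,1)^2+\frac{\|f\|_{C^3}^2}n\Big).\tag{11}$$

We also have
$$\sum_kk\,a_k(f,\sigma)^2\le C[f]_{1/2}^2.\tag{12}$$
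Indeed, by the Joukowski map, the left side is a constant times the least Dirichlet energy of an extension of $f|_{[-2\sigma,2\sigma]}$ to the slit plane. The Poisson extension of $f$ to both half-planes is a competitor, and its energy is a constant times $[f]_{1/2}^2$.

### Proof of Theorem 3

By localization we may assume that each $f_i$ has compact support. The exponentially small shift this introduces changes a nondegenerate Gaussian law by $O(e^{-cn})$ in total variation.

After a linear change of coordinates, $\Sigma=I$. Let $\Gamma$ be a standard Gaussian vector in $\mathbb R^\ell$, and put $D_n=d_{TV}(F,\Gamma)$. Assume $n\ge2$.

*Smoothing.* Choose a smooth $\chi$ with values in $[0,1]$, equal to one when $\|\tau-I\|\le1/4$ and zero when $\|\tau-I\|\ge1/2$. By (10), $\mathbb E(1-\chi(\tau))\le Cn^{-2}$.

The matrix $W=\chi(\tau)\tau^{-1}$ is bounded and Lipschitz in $\xi$, uniformly in $n$. For $\phi\in C_b^1$, apply (9) to $\Phi=W_{ki}\phi(F)$ and sum over $i$. This gives
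$$|\mathbb E[\chi(\tau)\partial_k\phi(F)]|\le C\|\phi\|_\infty.$$
Integrating along a segment yields $d_{TV}(F,F+y)\le C|y|+Cn^{-2}$ for all $y\in\mathbb R^\ell$.

Let $h$ be the indicator of a Borel set, and put $h_n(x)=\mathbb Eh(x+\Gamma/n)$. By the last bound, replacing $h$ by $h_n$ changes $\mathbb Eh(F)-\mathbb Eh(\Gamma)$ by $O(1/n)$.

*Stein's equation.* Let $P_t$ be the Ornstein–Uhlenbeck semigroup, and set
$$v=-\int_0^\infty\big(P_th_n-\mathbb Eh_n(\Gamma)\big)dt.$$
Then $\Delta v-x\cdot\nabla v=h_n-\mathbb Eh_n(\Gamma)$. Differentiating the Gaussian kernel gives the first bound below, and the Hermite expansion gives the second:
$$\|\nabla^2v\|_\infty\le C\int_0^\infty\frac{e^{-2t}\,dt}{1-e^{-2t}+n^{-2}}\le C\log n,\qquad\mathbb E\|\nabla^2v(\Gamma)\|_{HS}^2\le1.$$
Consequently $\mathbb E\|\nabla^2v(F)\|_{HS}^2\le1+CD_n\log^2n$. By (9),
$$\mathbb Eh_n(F)-\mathbb Eh_n(\Gamma)=\sum_{i,j}\mathbb E[(\delta_{ij}-\tau_{ij})\partial_{ij}v(F)].$$
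Cauchy–Schwarz and (10) now give
$$D_n\le\frac Cn\big(1+\sqrt{D_n}\log n\big).$$
First use $D_n\le1$ to get $D_n\le C\log n/n$. Substituting this back gives $D_n\le C/n$. A similar recursion is used for the convex distance in [NPY].

*Optimality.* For $f(x)=x^2$, $\mathcal N(f)$ has the law of $\frac2{\beta n}(\chi^2_M-M)$, where $M=n+\beta n(n-1)/2$. The Edgeworth expansion gives
$$\mathbb P(\mathcal N(f)\le0)-\tfrac12\sim(3\sqrt{\pi M})^{-1}\asymp1/n.\qquad∎$$

## 4. Moments for rough test functions

### A Poisson-type bound

The next lemma is a continuous form of a known property of Lorentzian polynomials [ALOV, BH], and I claim no novelty for it. The induction is Oppenheim's trickle-down argument [O].

**Lemma 7.** For bounded Borel $f$,
$$\mathbb Ee^{\operatorname{Tr}f(A)}\le\exp\big(\mathbb E\operatorname{Tr}(e^f-1)(A)\big).$$
Consequently,
$$\|\mathcal N(f)\|_p\le C_p\big(\|f\|_\infty+(\mathbb E\operatorname{Tr}f(A)^2)^{1/2}\big).\tag{13}$$

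*Proof.* Let $(x_1,\dots,x_n)$ have density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_iw(x_i)$, where $w>0$ almost everywhere and $w$ has all moments. We claim that, for $n\ge2$ and bounded $h$,
$$\mathbb E[h(x_1)h(x_2)]\le(\mathbb Eh(x_1))^2.\tag{14}$$

Let $n=2$. The kernels $|x-y|$ and $|x-y|^2$ are conditionally negative definite. Assume $\mathbb Eh(x_1)=0$ and choose $c$ with $\int(h-c)w=0$. Then
$$0\ge\mathbb E[(h(x_1)-c)(h(x_2)-c)]=\mathbb E[h(x_1)h(x_2)]+c^2.$$

For $n\ge3$, let $\Pi h(x)=\mathbb E[h(x_2)\mid x_1=x]$. This is a self-adjoint contraction on $L^2$ of the marginal law. Conditionally on $x_3$, the other points form an ensemble of the same type, with weight $w(x)|x-x_3|^\beta$. Applying the induction hypothesis and averaging over $x_3$ gives $\Pi\le\Pi^2$.

The spectrum of $\Pi$ therefore lies in $[-1,0]\cup\{1\}$. If $\Pi h=h$, then $h(x_1)=h(x_2)$ almost surely, so $h$ is constant because the joint density is positive almost everywhere. This proves (14).

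Now put $g_t=1+t(e^f-1)$ and $\phi(t)=\log\mathbb E\prod_ig_t(\lambda_i)$ for $0\le t\le1$. Let $h_t=(e^f-1)/g_t$. In the ensemble whose weight is multiplied by $g_t$, (14) gives
$$\phi''(t)=\operatorname{Var}_t\sum_ih_t(\lambda_i)-\mathbb E_t\sum_ih_t(\lambda_i)^2\le0.$$
This inequality is immediate when $n=1$. Hence $\phi(1)\le\phi'(0)$, which is the first assertion.

If $\|f\|_\infty\le1$ and $\mathbb E\operatorname{Tr}f(A)^2\le1$, it yields $\mathbb Ee^{\pm\mathcal N(f)}\le e$. Scaling gives (13). ∎

### Cells

Fix $\varepsilon\in(0,1)$, put $K=\lceil n^\varepsilon\rceil$, and take $n$ large. Extend the quantiles $\gamma_0=-2,\dots,\gamma_n=2$ to all $j\in\mathbb Z$, with spacing $n^{-2/3}$ outside $[-2,2]$. Put
$$J_j=(\gamma_{j-1},\gamma_j],\qquad\Delta_j=|J_j|\asymp n^{-2/3}\hat\jmath^{-1/3},\qquad N_j=N(J_j).$$
For an integer interval $I\subset\{1,\dots,n\}$, let $w_I=\min_{j\in I}\Delta_j$. The estimate for $\Delta_j$ implies
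$$\sum_{j\in I}\Delta_j\le C|I|w_I,\qquad\Delta_j\le CK\Delta_i\quad\text{if }|i-j|\le K.\tag{15}$$
For the first inequality, note that the average of $j^{-1/3}$ over $a\le j\le b$ is at most $\frac32b^{-1/3}$.

Consider the convex set
$$\mathcal K=\{\lambda_1<\dots<\lambda_n:\ \gamma_{i-K}<\lambda_i<\gamma_{i+K}\text{ for all }i\}.$$
Since $|\gamma_{i\pm K}-\gamma_i|\ge cK^{2/3}\Delta_i$, rigidity gives $\mathbb P(\mathcal K^c)=O(n^{-D})$ for every $D$. In particular, $\mathbb EN_j\le CK$ for all $j$.

**Lemma 8.** $\sum_{j=1}^n(\mathbb EN_j-1)^2\le CK^2\log n$.

*Proof.* Let $\psi_k$ be the orthonormal Hermite functions with Gaussian factor $e^{-x^2/4}$. The classical formulas [M] for the mean spectral densities $p_\beta$ are, with $x=\sqrt n\,y$,
$$p_2(y)=\frac1{\sqrt n}\sum_{k<n}\psi_k(x)^2,\qquad p_2'(y)=-\sqrt n\,\psi_{n-1}(x)\psi_n(x),$$
$$p_1(y)-p_2(y)=\psi_{n-1}(x)\Big[\frac14\int\operatorname{sgn}(x-x')\psi_n(x')\,dx'+\frac{\mathbf 1_{n\text{ odd}}}{\sqrt n\int\psi_{n-1}}\Big].$$
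The last term is absent for even $n$, and $\int\psi_{n-1}\asymp n^{-1/4}$ for odd $n$. We also use the bound $|\psi_k(x)|\le C(4k+2-x^2)^{-1/4}$ for $x^2<4k+2$ [AW].

The bracket is $O(n^{-1/4}\log n)$. Indeed, $\hat\psi_n(\xi)=c(-\mathrm i)^n\psi_n(2\xi)$, so for $[a,b]\subset[-n^2,n^2]$,
$$\Big|\int_a^b\psi_n\Big|\le C\int|\psi_n(\xi)|\min(n^2,|\xi|^{-1})\,d\xi\le Cn^{-1/4}\log n.$$
Here we used the pointwise bound on $|\xi|\le\sqrt n$ and Cauchy–Schwarz elsewhere. In addition, $\int x^2\psi_n^2=2n+1$ gives $\int_{|x|>n^2}|\psi_n|\le Cn^{-1/2}$.

Suppose $\hat\jmath>10$. Let $J$ be the union of the cells $J_i$ with $|i-j|\le\hat\jmath^{1/2}$, and put $\varrho=(\hat\jmath/n)^{1/3}$. On $J$ we have $p_{sc}\asymp\varrho$ and $|(p_2-p_{sc})'|\le C/\varrho$. Moreover $|J|\asymp\hat\jmath^{1/2}/(n\varrho)$.

Rigidity gives $|\int_J(p_2-p_{sc})|\le CK/n$. Therefore
$$\sup_J|p_2-p_{sc}|\le\frac{CK}{n|J|}+\frac{C|J|}\varrho\le CK\varrho\,\hat\jmath^{-1/2}.$$
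The bound on the bracket gives
$$\sup_J|p_1-p_2|\le C(n\varrho)^{-1/2}\log n=C\varrho\,\hat\jmath^{-1/2}\log n.$$
Since $n\Delta_j\asymp1/\varrho$, we obtain $|\mathbb EN_j-1|\le CK\hat\jmath^{-1/2}$. This also holds for $\hat\jmath\le10$, because $\mathbb EN_j\le CK$. Square and sum over $j$. ∎

### A bound by the 2-variation

Define
$$V(f)=\|f\|_\infty+\sup_{x_0<\dots<x_k}\Big(\sum_i|f(x_i)-f(x_{i-1})|^2\Big)^{1/2}.$$

**Proposition 9.** For every $\varepsilon>0$ and $p\ge2$, $\|\mathcal N(f)\|_p\le C_{p,\varepsilon}\,n^\varepsilon V(f)$.

*Proof.* Assume $V(f)\le1$. Since $\varepsilon$ is arbitrary, it suffices to prove the bound $CK^5$ for large $n$.

*Step 1: interpolation.* Let $\bar f$ interpolate $f$ linearly at the points $\gamma_j$. Put $\delta_j=f(\gamma_j)-f(\gamma_{j-1})$, so that $\sum_j\delta_j^2\le1$.

On $J_j$, $|f-\bar f|$ is at most the oscillation of $f$ on $\overline{J_j}$. The squares of these oscillations sum to at most one. By (13), $\|\mathcal N(f-\bar f)\|_p\le CK^{1/2}$.

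*Step 2: the Hessian.* The eigenvalue density is proportional to $e^{-U}$, where
$$\operatorname{Hess}U(v,v)=\frac{\beta n}2\sum_iv_i^2+\beta\sum_{i<j}\frac{(v_i-v_j)^2}{(\lambda_i-\lambda_j)^2}.$$
As in [BEY], we use its convexity on a rigidity set.

Split $I_0=\{1,\dots,n\}$ repeatedly into nearly equal halves, down to singletons. This gives a binary tree of intervals with $O(\log n)$ levels. Write $I^\pm$ for the children of $I$, and $v_I$ for the average of $v$ on $I$.

On $\mathcal K$, (15) gives $|\lambda_i-\lambda_j|\le CK^2|I|w_I$ for $i,j\in I$. Each pair $i<j$ lies in $I^-\times I^+$ for exactly one $I$. Jensen's inequality on each such product yields
$$\operatorname{Hess}U\ge cK^{-4}Q,\qquad Q(v)=n^2v_{I_0}^2+\sum_{|I|>1}w_I^{-2}(v_{I^+}-v_{I^-})^2.$$

Let $G_I=\sum_{i\in I}\bar f'(\lambda_i)$. Telescoping $v_i$ along the tree gives
$$\Big|\sum_i\bar f'(\lambda_i)v_i\Big|\le|G_{I_0}v_{I_0}|+\sum_{|I|>1}\big(|G_{I^-}|+|G_{I^+}|\big)|v_{I^+}-v_{I^-}|.$$
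Since $w_{I_0}\asymp1/n$ and $w_I\le w_{I^\pm}$, it follows that
$$\Big|\nabla\sum_i\bar f(\lambda_i)\Big|_{Q^*}^2\le C\sum_Iw_I^2G_I^2.\tag{16}$$

*Step 3: the block sums.* Let $o_I$ be the oscillation of $f$ on $\bigcup_{j\in I}\overline{J_j}$. Set
$$e_I^2=\sum_{\operatorname{dist}(j,I)\le K}\delta_j^2,\qquad S_I=\sum_{j\in I}\frac{\delta_j}{\Delta_j}N_j.$$
We need four estimates.

(a) On $\mathcal K$, $\lambda_i\in J_j$ implies $|i-j|\le K$. So $G_I-S_I$ consists of $O(K)$ terms $\pm\delta_j/\Delta_j$ with $\operatorname{dist}(j,I)\le K$. By (15), $w_I|G_I-S_I|\le CK^2e_I$ on $\mathcal K$.

(b) The variable $S_I$ is a linear statistic. By (13), $w_I\|S_I-\mathbb ES_I\|_p\le CK^{1/2}e_I$.

(c) Lemma 8 and Cauchy–Schwarz give $w_I|\mathbb ES_I-\sum_{j\in I}\delta_j/\Delta_j|\le CK^2e_I$.

(d) On $I$, the sequence $1/\Delta_j$ is unimodal and bounded by $1/w_I$. Partial sums of the $\delta_j$ over $I$ are bounded by $o_I$. Summation by parts gives $w_I|\sum_{j\in I}\delta_j/\Delta_j|\le3o_I$.

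Together these give $\|\mathbf 1_{\mathcal K}w_IG_I\|_p\le C(K^2e_I+o_I)$.

On each level of the tree, $\sum_Ie_I^2\le2K+1$ and $\sum_Io_I^2\le1$. Hence, on $\mathcal K$, the right side of (16) has $L^{p/2}$ norm at most $CK^5\log n$.

Apply (4) to the eigenvalue law conditioned on $\mathcal K$. Under this law, the centered $L^p$ norm of $\sum_i\bar f(\lambda_i)$ is at most $CK^2(K^5\log n)^{1/2}\le CK^5$. The conditioning can be removed, since the sum is bounded by $n$ and $\mathbb P(\mathcal K^c)=O(n^{-D})$. ∎

### Proof of Theorem 4

We split $f$ by scale, as in [SW, LS]. Multiplying $f$ by a cutoff equal to one near $[-2,2]$ changes $\mathcal N(f)$ by at most $C_p\|f\|_\infty$ in $L^p$. We may thus assume that $\|f\|_{H^s}\le1$ and that $f$ is supported in a fixed compact subset of the interior of $J_*$.

Let $g$ be a mollification of $f$ at scale $cn^{-1/6}$, and put $h=f-g$. Then $\|g\|_{C^3}\le C\sqrt n$ and $[g]_{1/2}\le C$. By (11) and (12), $\|\mathcal N(g)\|_p\le C$.

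Fix $s'\in(1/2,s)$. Morrey's inequality gives
$$|h(b)-h(a)|^2\le C(b-a)^{2s'-1}\iint_{[a,b]^2}\frac{|h(x)-h(y)|^2}{|x-y|^{1+2s'}}\,dx\,dy.$$
Summing over a partition of $J_*$ shows that $V(h)\le C\|h\|_{H^{s'}}\le Cn^{-(s-s')/6}$. Proposition 9 with $\varepsilon=(s-s')/6$ gives $\|\mathcal N(h)\|_p\le C$. ∎

## 5. Proof of Theorem 1

**Finite-dimensional convergence.** This step holds for every $X$.

First take $f_i\in C_c^\infty$ and $F=(Z_{f_i}(t_i))_i$. By (9) and (10), $\phi_n(r)=\mathbb Ee^{\mathrm ir\,v\cdot F}$ satisfies
$$\phi_n'(r)=-r(v^{\mathsf T}\Sigma v)\phi_n(r)+O(|r|/n).$$
Hence $F$ converges in law to $N(0,\Sigma)$, even if $\Sigma$ is singular.

For stability, replace the upper left $L\times L$ block of each $Y(t_i)$ by zero. Each trace changes by at most $\|f_i'\|_\infty$ times the trace norm of the block, which is $O_{\mathbb P}(n^{-1/2})$ for fixed $L$. So $F$ is asymptotically independent of the $\sigma$-field generated by the entries with indices at most $L$. These $\sigma$-fields increase to the one generated by all entries. Conditioning and $L^1$ approximation give stable convergence to a limit independent of the entries.

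Now let $f_i\in H^s$ have compact support, with $1/2<s<1$. Since $[f(\sigma\cdot)]_s=\sigma^{s-1/2}[f]_s$, Theorem 4 gives
$$\sup_n\sup_{t\le T}\|Z_f(t)\|_p\le C\|f\|_{H^s}.\tag{17}$$
By (17), (12) and approximation in $H^s$, stable finite-dimensional convergence extends to these $f_i$.

It remains to prove tightness. Indeed, tightness persists after conditioning on any event of positive probability, so it upgrades the above to joint stable functional convergence.

**Tightness.** Let $g$ be a mollification of $f$ at scale $\delta$, and fix $s'\in(1/2,s)$. Apply (6) to $g$, and (17) with exponent $s'$ to $f-g$. For bounded $\delta$,
$$\|Z_f(t)-Z_f(u)\|_p\le C\|f\|_{H^s}\big(\delta^{-2}d(t,u)+\delta^{s-s'}\big).$$
Taking $\delta=d(t,u)^{1/4}$ gives
$$\|Z_f(t)-Z_f(u)\|_p\le C\|f\|_{H^s}\,d(t,u)^{(s-s')/4}.\tag{18}$$
The constant depends only on $p,s,s'$, the support of $f$, and $\sup_{t\le T}\sigma_t$. The exponent does not depend on $p$. Under the Hölder hypothesis, Kolmogorov's criterion therefore applies for large $p$.

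**Failure at $s=1/2$.** The function $-m$ maps the upper half-plane conformally into the unit disc. It extends continuously to $\mathbb R$, with $-m(2\cos\theta)=e^{-\mathrm i\theta}$. Put $k_j=2^{j^6}$ and
$$f=\operatorname{Re}\sum_{j\ge1}j^{-2}k_j^{-1/2}(-m)^{k_j}.$$
The series converges uniformly, and its Dirichlet energy is at most $\pi\sum_j j^{-4}$. Its restriction to $\mathbb R$ is thus bounded, continuous and in $H^{1/2}_{\rm loc}$.

Take $R(t,u)=e^{-|t-u|}$. By (1), the variables $\Lambda_f(i/k_j)$, $1\le i\le k_j$, have mutual $L^2$ distances at least $cj^{-2}$. Sudakov's inequality bounds their expected maximum below by $cj^{-2}\sqrt{\log k_j}\ge c'j$.

A continuous Gaussian process on $[0,1]$ has finite expected supremum. So $\Lambda_f$ has no continuous version. ∎

## 6. Proof of Theorem 2

For $f\in H^1$, the function $\operatorname{Tr}f$ need not be Lipschitz. We show that it obeys a Lipschitz bound, up to an additive constant, as soon as one of the two matrices has well-spread eigenvalues.

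Put $c_0=4C_0+1$, where $C_0$ is the Wegner constant. For a self-adjoint matrix $H$ with eigenvalues $\lambda_i$, define
$$L_i(H)=\sup_{r\ge0}\big(\#\{j:|\lambda_j-\lambda_i|\le r\}-c_0nr\big).$$

**Lemma 10.**

(a) $\mathbb E\big[\mathbf 1_{\|A\|\le3}\sum_iL_i(A)^2\big]\le Cn$.

(b) Suppose $f(0)=0$ and $\|f\|_{(1)}\le1$. If $\|H\|\le3$ and $\sum_iL_i(H)^2\le c_1n$, then for every self-adjoint $B$,
$$|\operatorname{Tr}f(B)-\operatorname{Tr}f(H)|\le C(c_1)\,(1+|B-H|).$$

*Proof.* (a) For $k\in\mathbb Z$, let
$$M_k=\sup_{l\in\mathbb Z,\ l\ge1}\Big(N\big(\big[\tfrac{k-l}n,\tfrac{k+l}n\big]\big)-c_0l\Big)_+.$$
Lemma 7 and the Wegner estimate give $\mathbb Ee^{N(J)}\le e^{2C_0n|J|}$. Thus $\mathbb Ee^{M_k}\le1+\sum_{l\ge1}e^{-l}\le2$.

At most $M_k+c_0$ eigenvalues lie within $1/n$ of $k/n$. Each of them has $L_i\le M_k+2c_0$, as one sees by taking $l=\lceil nr\rceil+1$. On $\{\|A\|\le3\}$ we therefore have
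$$\sum_iL_i^2\le\sum_{|k|\le3n}(M_k+2c_0)^3.$$
Taking expectations proves (a).

(b) Let $\lambda_i$ and $\mu_i$ be the ordered eigenvalues of $H$ and $B$. Put $r_i=|\lambda_i-\mu_i|$ and $D^2=n\sum_ir_i^2$. The Hoffman–Wielandt inequality gives $D^2\le2|B-H|^2$.

By Cauchy–Schwarz, $|f(x)|\le\max(1,|x|)$. If $|\mu_i|>4$, then $r_i\ge1$ and $|f(\mu_i)-f(\lambda_i)|\le7r_i$. These indices contribute at most $7D$.

For each remaining index, let $I_i\subset[-4,4]$ be the interval between $\lambda_i$ and $\mu_i$. These indices contribute at most
$$\int|f'|\sum_i\mathbf 1_{I_i}\le2\Big(\sum_{i,j}|I_i\cap I_j|\Big)^{1/2}.$$
If $r_j\le r_i$ and $I_i$ meets $I_j$, then $|\lambda_i-\lambda_j|\le2r_i$. Hence
$$\sum_{i,j}|I_i\cap I_j|\le2\sum_ir_i(2c_0nr_i+L_i)\le4c_0D^2+2\sqrt{c_1}\,D.\qquad∎$$

### The maximal inequality (2)

By continuity and monotone convergence, we may take $S$ finite. Discard the times with $\sigma_t=0$, and replace $a$ by $\min_S\sigma_t>0$. Normalize so that $f(0)=0$ and $\|f\|_{(a)}\le1$.

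Put $M=\max_S\sigma_t$ and $f_\sigma(x)=f(\sigma x)/\sigma$. Then $\|f_\sigma\|_{(1)}\le1$ for all $\sigma\ge a$.

*Step 1: dilations.* Define
$$W(H)=\sup_{a\le\sigma\le M}|\operatorname{Tr}f(\sigma H)-\mathbb E\operatorname{Tr}f(\sigma A)|.$$
We claim that $\mathbb EW(A)\le CM$.

Fix $b\ge a$, and a cutoff $\chi$ supported in $[-4,4]$ and equal to one on $[-3,3]$. Then $\|\chi f_b\|_{H^1}\le C$. Apply (17) and (18) to the matrix process $tA$, $t\in[1/2,1]$. Kolmogorov's criterion gives
$$\mathbb E\sup_{1/2\le t\le1}\big|\mathcal N\big((\chi f_b)(t\,\cdot)\big)\big|\le C.$$
The function $(1-\chi)f_b$ contributes at most $2n\,\mathbb E[\|A\|\mathbf 1_{\|A\|>3}]\le C$. Therefore
$$\mathbb E\sup_{b/2\le\sigma\le b}|\mathcal N(f(\sigma\,\cdot))|\le Cb.$$
Summing over $b=2^{-j}M\ge a$ proves the claim.

*Step 2: a good set.* We have $\inf_n\mathbb P(\|A\|\le3)>0$. By Step 1, Lemma 10(a) and Markov's inequality, there are absolute constants $c_1,c_2>0$ such that
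$$\mathcal G=\Big\{H:\ \|H\|\le3,\ \sum_iL_i(H)^2\le c_1n,\ W(H)\le c_1M\Big\}$$
satisfies $\mathbb P(A\in\mathcal G)\ge c_2$.

Let $\varphi(B)=\inf_{H\in\mathcal G}|B-H|$. This function is 1-Lipschitz, so $\operatorname{Var}\varphi(A)\le1$. It vanishes with probability at least $c_2$, so $\mathbb E\varphi(A)\le C$.

*Step 3: chaining.* For every $H\in\mathcal G$,
$$|Z_f(t)|\le W(H)+\sigma_t|\operatorname{Tr}f_{\sigma_t}(A_t)-\operatorname{Tr}f_{\sigma_t}(H)|.$$
Apply Lemma 10(b) and take the infimum over $H$. This gives
$$|Z_f(t)|\le CM+C\sigma_t\varphi(A_t)\le C'M+C|U_t|,\qquad U_t=\sigma_t\big(\varphi(A_t)-\mathbb E\varphi(A)\big).$$
Lemma 5 with $\varphi_\sigma=\sigma\varphi$ gives $\|U_t-U_u\|_{\psi_2}\le Cd(t,u)$.

Adjoin an index at which $X=U=0$. Talagrand's comparison theorem then gives $\mathbb E\sup_S|U_t|\le C\,\mathbb E\sup_S|X_t|$. Since also $M\le C\,\mathbb E\sup_S|X_t|$, inequality (2) follows.

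### Condition 2 implies condition 1

Fix $T$ and localize $f$, so that $\|f\|_{(0)}<\infty$. By Section 5, only tightness remains.

Let $f^\varepsilon$ be a mollification of $f$ with kernel supported in $[-\varepsilon,\varepsilon]$. Then $\|f^\varepsilon\|_{(0)}\le C\|f\|_{(0)}$. For radii $r\ge\varepsilon$, this follows from Jensen's inequality. For $r<\varepsilon$, it follows from
$$|(f^\varepsilon)'(x)|^2\le\frac C\varepsilon\int_{-2\varepsilon}^{2\varepsilon}f'^2\qquad(|x|\le\varepsilon).$$

For fixed $\varepsilon$, the processes $Z_{f^\varepsilon}$ are tight, by (6), (17) and the second part of Talagrand's theorem.

Apply (2) separately to $S_\delta=\{t\le T:\sigma_t\le\delta\}$ and to its complement in $[0,T]$:
$$\sup_n\mathbb E\sup_{t\le T}|Z_{f-f^\varepsilon}(t)|\le C\|f\|_{(0)}\,\mathbb E\sup_{S_\delta}|X_t|+\frac C{\sqrt\delta}\|f'-(f^\varepsilon)'\|_{L^2}\,\mathbb E\sup_{t\le T}|X_t|.$$
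The second term tends to zero as $\varepsilon\to0$.

The compact sets $S_\delta$ decrease to $S_0$, on which $X$ vanishes identically almost surely. By continuity and dominated convergence, the first term tends to zero as $\delta\to0$. Thus $Z_f$ is approximated, uniformly in $n$, by tight sequences, and is itself tight.

### Condition 1 implies condition 2

Put $B(\sigma)=\sigma^{-2}\sum_kk^2a_k(f,\sigma)^2$. If $B(\sigma)<\infty$, then $f$ is locally absolutely continuous on $(-2\sigma,2\sigma)$, and Parseval's identity gives
$$B(\sigma)=\frac2{\pi\sigma^2}\int_{-2\sigma}^{2\sigma}f'(x)^2\sqrt{4\sigma^2-x^2}\,dx\ge\frac1\sigma\int_{-\sigma}^\sigma f'^2.$$
Suppose condition 2 fails. Then $B$ is unbounded, or takes the value $\infty$, on some bounded subset of $(0,\infty)$. Choose $\sigma_j>0$ with $\sigma_j\to\sigma_*<\infty$ and $B(\sigma_j)>j^6$.

As $\rho\uparrow1$, the ratio $(1-\rho^k)/(1-\rho)$ increases to $k$. We can therefore choose integers $q_j\ge2$ so large that $\rho_j=1-(j^4\sigma_j^2\log q_j)^{-1}$ exceeds $1-1/j$ and satisfies
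$$\sum_kk\,a_k(f,\sigma_j)^2(1-\rho_j^k)\ge j^6\sigma_j^2(1-\rho_j)=\frac{j^2}{\log q_j}.\tag{19}$$

With independent standard normal variables $\xi_0,\xi_{j,i}$, set
$$\Xi_{j,i}=\sigma_j\big(\sqrt{\rho_j}\,\xi_0+\sqrt{1-\rho_j}\,\xi_{j,i}\big),\qquad1\le i\le q_j.$$
We have $\mathbb E\max_i|\sigma_j\sqrt{1-\rho_j}\,\xi_{j,i}|\le Cj^{-2}$, which is summable. So $\max_i|\Xi_{j,i}-\sigma_*\xi_0|\to0$ almost surely.

List the $\Xi_{j,i}$ in lexicographic order as the values of $X$ at the times $1,\frac12,\frac13,\dots$, and interpolate linearly. Put $X_0=\sigma_*\xi_0$ and $X_t=X_1$ for $t\ge1$. This defines a continuous centered Gaussian process.

Suppose $(X,f)$ satisfied the FCLT. By (1) and (19), the values of $\Lambda_f$ at the $q_j$ times of the $j$th block would have mutual $L^2$ distances at least $j/\sqrt{\beta\log q_j}$. Sudakov's inequality would give $\mathbb E\sup_{[0,1]}\Lambda_f\ge cj$ for every $j$. This contradicts the continuity of $\Lambda_f$. ∎
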